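# Multi-level, multi-access coded caching within a factor of two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hachem, Karamchandani and Diggavi determined the optimal rate of coded caching with multi-level popularity and access within a factor $9909D$, where $D$ is the largest access degree. They assumed that each level has at least as many files as users and that popularities are widely separated. We reduce the factor to $2$ for every $D$ and remove the separation assumption. With neither assumption, the factor is $32/15$. The comparison is with arbitrary schemes, including those with nonlinear coded placement. For single access with many caches and large libraries, we reduce the factor further to $\pi/2$. This improves on the known factor $2$ even in the original model of Maddah-Ali and Niesen.

## 1. Introduction

### 1.1 Model

We use the multi-user model of [1]. There are $K$ caches, indexed by $\mathbb Z_K$, each holding $MF$ bits. The library has $L$ levels. Level $i$ has $N_i$ files and an access degree $d_i\in\{1,\dots,K\}$. All files are independent and uniform on $F$ bits. At each position $v\in\mathbb Z_K$ there are $U_i\ge1$ users who read caches $v,\dots,v+d_i-1$ and each request one file of level $i$.

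The cache contents $Z_k$ are arbitrary functions of the library, fixed before the requests are known. The server then broadcasts $RF$ bits. Let $R^*(M)$ be the infimum of the rates $R$ at which all users can decode, for every request pattern, with error probability tending to zero as $F\to\infty$. Put $D=\max_i d_i$.

### 1.2 Best previous results

**General model.** Hachem, Karamchandani and Diggavi [1] give a scheme of rate at most $9909D\,R^*(M)$. They assume that $N_i\ge KU_i$ for all $i$ and that any two popularities $U_i/N_i$ differ by a factor of at least $(198D)^2$. For $D=1$ and separation $80^2$, they obtain the factor $192$ [2].

**Basic model ($L=U_1=d_1=1$).** For this model, introduced in [3], Yu, Maddah-Ali and Avestimehr [4] prove the factor $2.00884$, and the factor $2$ when $N_1\ge K(K+1)/2$.

**One level with multiple access ($L=U_1=1$, $d_1=d$, $N_1=N\ge K$).** Wan, Wei, Cheng and Caire [5] recently achieved the rate
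$$\frac{(K-td)(K-td+t)}{K(t+1)}\quad\text{at}\quad M=\frac{tN}{K},\qquad t=0,\dots,\lfloor K/d\rfloor .$$
They prove a factor $2$ relative to schemes with *uncoded placement*. Relative to $R^*$, the gap of their tradeoff is unbounded, as we show after Corollary 2. To our knowledge, no factor independent of $d$ was known relative to $R^*$, even for one level.

### 1.3 New results

Let $\mathcal S(K,d)$ consist of the point $(0,K)$ and the points
$$(\mu,r)=\left(\frac{K-m}{Kd},\ \frac{m(m+t)}{K(t+1)}\right),\qquad m\ge0,\quad t\ge1,\quad m+td\le K, \tag{1}$$
where $m,t$ are integers. The points with $m+td=K$ are those of [5]. We achieve the others by coded placement.

Let $\mathcal C_i$ be the convex hull of $(0,N_i)$ and the points $(N_i\mu,U_ir)$ with $(\mu,r)\in\mathcal S(K,d_i)$. Define
$$\bar R(M)=\min\Big\{\sum_iR_i:\ (M_i,R_i)\in\mathcal C_i,\ \sum_iM_i\le M\Big\}. \tag{2}$$

**Theorem 1.** If $N_i\ge KU_i$ for all $i$, then for every $M\ge0$,
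$$R^*(M)\le\bar R(M)\le2R^*(M).$$
Without any assumption on the parameters, the same holds with $32/15$ in place of $2$.

**Corollary 2.** Suppose $N_j\ge U_j$ for all $j$. Let level $i$ minimize $d_iU_i/N_i$, suppose $d_i<K$, and put $M_0=\sum_jN_j/d_j$. Then
$$R^*(M)=\frac{d_iU_i}{N_i}(M_0-M)\qquad\text{for}\quad M_0-\frac{N_i}{Kd_i}\le M\le M_0 .$$

For one level, this was known in special cases, including $d\mid K-1$ [6] and $d=K-2$ [7].

The corollary shows that a better converse alone could not remove the dependence on $D$. Take $L=U_1=1$, $K=2d$ and $M=N(K-1)/(Kd)$, so that $R^*=1/K$. The rate in [1] is at least $d/K$, and the convex envelope of the points of [5] gives $(d+1)/(2K)$.

**Theorem 3.** Let all $d_i=1$. Fix $L$, the $U_i$, numbers $\nu_i>0$, and $0<\beta<\sum_i\nu_i$. Put
$$\rho=\min\Big\{\sum_iU_i\Big(\frac1{\mu_i}-1\Big):\ 0<\mu_i\le1,\ \sum_i\nu_i\mu_i\le\beta\Big\}.$$
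Let $K,N\to\infty$ at any relative speed, with $N_i/N\to\nu_i$ and $M/N\to\beta$. Then
$$\frac2\pi\,\rho\le\liminf R^*(M)\le\limsup\bar R(M)\le\rho .$$

In the basic model, this gives $R^*\ge\frac2\pi(N/M-1)-o(1)$. In the same limit, both converses of [4] are asymptotic to $N/(2M)$ for small $M/N$.

## 2. The scheme

We first achieve (1) for one level with one user per position. Here $\mu$ is the memory per file and $r$ is the rate. The point $(0,K)$ is trivial. For $m=0$, spread each file over the caches with a $(K,d)$ MDS code. Assume from now on that $m\ge1$.

Choose integers $\ell_1,\dots,\ell_t\ge d$ with sum $K-m$. A *tiling* $T$ is a partition of $\mathbb Z_K$ into $m$ single cells, called *holes*, and $t$ labelled arcs, called *blocks*. The blocks have lengths $\ell_1,\dots,\ell_t$ and occur in this cyclic order. Write $\operatorname{hol}(T)$ for the set of holes.

Put $G=\binom{m+t-1}{t-1}$, the number of ways to distribute $m$ holes among $t$ gaps. Exactly $G$ tilings have a given block starting at a given position, so there are $KG$ tilings in all.

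Let $\mathbb F$ be a sufficiently large finite field of characteristic two. Split each file $W$ into packets $W_T\in\mathbb F^d$, one for each tiling. A file thus has $dKG$ symbols. Longer files are handled by repetition.

### 2.1 Placement

**Lemma 4.** There is a linear placement in which each cache stores $(K-m)G$ symbols per file, and user $v$ can compute every packet $W_T$ with $v\notin\operatorname{hol}(T)$.

*Proof.* Cache $k$ is read by the users in $J_k=\{k-d+1,\dots,k\}$. Let it store $(K-m)G$ linear combinations of the symbols of those packets $W_T$ for which $J_k\cap\operatorname{hol}(T)=\emptyset$. For now, regard all coefficients as distinct indeterminates.

User $v$ reads $d(K-m)G$ combinations. They involve only packets with $v\notin\operatorname{hol}(T)$, and these packets contain exactly $d(K-m)G$ symbols. The determinant of this square system is a nonzero polynomial provided the symbols can be matched bijectively to combinations in which they occur. We construct such a matching.

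Suppose $v$ has offset $o\in\{0,\dots,\ell-1\}$ in a block of $T$ of length $\ell$. For symbol $e\in\{0,\dots,d-1\}$ of $W_T$, put
$$j=\lfloor(od+e)/\ell\rfloor\in\{0,\dots,d-1\}.$$
Since $od+e<(o+1)\ell$, we have $j\le o$. Replacing $(o,e)$ by $(\ell-1-o,\,d-1-e)$ replaces $j$ by $d-1-j$, so also $d-1-j\le\ell-1-o$. Hence
$$J_{v+d-1-j}=\{v-j,\dots,v+d-1-j\}$$
lies inside the block. Assign the symbol to cache $v+d-1-j$. User $v$ reads this cache, and all its combinations contain the symbol.

For block $a$, each value of $j$ arises from exactly $\ell_a$ pairs $(o,e)$, and each offset arises from $G$ tilings. So each of the $d$ caches is assigned exactly $G\sum_a\ell_a=(K-m)G$ symbols. This gives the matching.

The product of the $K$ determinants is therefore a nonzero polynomial. Over a sufficiently large field, some choice of coefficients makes it nonzero. ∎

The memory per file is $(K-m)/(Kd)$, as required.

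### 2.2 Delivery

Like [5], we align interference algebraically. We use symmetric polynomials, which handle blocks of unequal length. The next lemma is an interpolation statement of the type studied by Knop and Sahi [8].

Let $\mathcal P_{k,r}$ be the space of symmetric polynomials over $\mathbb F$ in $k$ variables, of degree at most $r$ in each variable. Its dimension is $\binom{k+r}{r}$.

**Lemma 5.** Label the cells of a path by distinct elements of $\mathbb F$. Consider its $\binom{k+r}{r}$ tilings by $k$ holes and $r$ blocks of prescribed positive lengths in a prescribed order. Evaluation at the hole labels of these tilings is a bijection from $\mathcal P_{k,r}$ to $\mathbb F^{\binom{k+r}{r}}$.

*Proof.* It suffices to show that a polynomial $g$ vanishing on all tilings is zero. Use induction on $k+r$. If $k=0$ or $r=0$, then $g$ is constant and the claim is clear.

Otherwise, let $\omega$ label the first cell. The tilings that begin with a hole give $g(\omega,x_2,\dots,x_k)=0$, by induction. By symmetry, $g=g'\prod_j(x_j-\omega)$ with $g'\in\mathcal P_{k,r-1}$. In a tiling that begins with a block, no hole is labelled $\omega$, so $g'$ vanishes on it. Induction on the path with the first block removed gives $g'=0$. ∎

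Choose distinct labels $\omega_v\in\mathbb F$ for $v\in\mathbb Z_K$. For $w\in\operatorname{hol}(T)$, let $x(T,w)$ list the labels of the other $m-1$ holes. The *class* of $(T,w)$ is the index of the first block after $w$. Let $W^w$ be the file requested by user $w$.

For each class $a$ and each $f$ in a basis of $\mathcal P_{m-1,t+1}$, the server sends
$$X_a(f)=\sum_{(T,w)\text{ of class }a}f\big(x(T,w)\big)\,W^w_T .$$
The rate is
$$\frac{t\binom{m+t}{t+1}}{KG}=\frac{m(m+t)}{K(t+1)}.$$

By linearity, user $v$ knows $X_a(f)$ for $f=g\prod_j(x_j-\omega_v)$ and every $g\in\mathcal P_{m-1,t}$. Consider a term with $w\ne v$. If $v\in\operatorname{hol}(T)$, its coefficient is zero. Otherwise the user knows the packet by Lemma 4 and subtracts it. What remains is
$$\sum_{T:\ (T,v)\text{ of class }a}g\big(x(T,v)\big)\,c_T\,W^v_T,\qquad c_T=\prod_{w\in\operatorname{hol}(T)\setminus\{v\}}(\omega_w-\omega_v)\ne0 .$$

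These $T$ correspond exactly to the tilings of the path $\mathbb Z_K\setminus\{v\}$ by $m-1$ holes and the $t$ blocks, starting with block $a$. By Lemma 5, a suitable $g$ isolates any one packet. Running through all classes, the user recovers its file. This achieves (1).

With $U_i$ users per position, repeat the delivery $U_i$ times. Broadcasting a whole level achieves $(0,N_i)$. Splitting files achieves convex combinations, and the levels can be served separately. Hence $R^*\le\bar R$.

## 3. A converse that adds over levels

The proof combines sequential decoding, as in [4, 9], with the sliding-window entropy inequality of [10] used in [1]. The new step is to reveal fractional numbers of files from all levels at every window length.

Put
$$n_{i,s}=\begin{cases}0,&s<d_i,\\ U_i,&d_i\le s<K,\\ d_iU_i,&s=K.\end{cases}$$

**Proposition 6.** Let $\lambda>0$. Suppose real numbers $0\le u_{i,s}\le n_{i,s}$ satisfy
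$$\sum_{s=1}^K\max(1,s/\lambda)\,u_{i,s}\le N_i\qquad\text{for every }i .$$
Then $R^*(M)+\lambda M\ge\sum_{i,s}u_{i,s}$.

*Proof.* Fix a scheme of rate $R$. Measure entropies in units of $F$ bits, and let $o(1)$ refer to $F\to\infty$. Choose, independently and uniformly, a starting cache $k$, an ordering of each level, and a vector $\xi\in[0,1)^L$. Entropies are computed with these choices fixed, and $\mathbb E$ averages over the choices.

Let $Z^s=(Z_k,\dots,Z_{k+s-1})$. For $y\in\prod_i[0,N_i]$, let $A(y)$ consist of the first $\lfloor y_i+\xi_i\rfloor$ files of each level $i$. Define
$$g_s(y)=\mathbb E\,H\big(Z^s\mid W_{A(y)}\big).$$

**Step 1: dependence on $s$.** Apply submodularity to two windows of length $s$ shifted by one position. This gives $2g_s\ge g_{s-1}+g_{s+1}$ for $1\le s<K$. Since $g_0=0$,
$$\frac{g_{s+1}(y)}{s+1}\le\frac{g_s(y)}s. \tag{3}$$

**Step 2: dependence on $y$.** Let $y$ be an integer vector with $y_i<N_i$, and let $f$ be the last file of level $i$. Given $A(y)$, both $f$ and the next file of level $i$ are uniform among the remaining files of that level. As the files are independent,
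$$g_s(y)-g_s(y+e_i)=\mathbb E\,I\big(W_f;\,Z^s,W_{A(y)}\big).$$
This is nonnegative and nondecreasing in every coordinate of $y$.

For real $y$, the function $g_s$ is continuous and piecewise linear in $y_i$. Minus its right derivative in $y_i$ is the average of the above difference at the integer vector with coordinates $\lfloor y_i\rfloor$ and $\lfloor y_j+\xi_j\rfloor$, $j\ne i$. So it too is nonnegative and nondecreasing in $y$. Integrating one coordinate at a time gives
$$0\le g_s(y)-g_s(y+u)\le g_s(y')-g_s(y'+u)$$
whenever $y\le y'$, $u\ge0$, and all arguments lie in the domain.

Taking $y'=y+u$ shows that $g_s$ is concave along nonnegative directions. Therefore, for $c\ge1$,
$$g_s(y)-g_s(y+u)\le\frac{g_s(y')-g_s(y'+cu)}c. \tag{4}$$

**Step 3: decoding.** Write $u_s=(u_{i,s})_i$ and $c_s=\max(1,s/\lambda)$. Put
$$a_s=\sum_{r\le s}u_r,\qquad b_s=\sum_{r\le s}c_ru_r,\qquad A_s=A(a_s),\qquad E_s=A_s\setminus A_{s-1}.$$
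By hypothesis, $a_s\le b_s\le(N_i)_i$.

Define the *scale* of a user as the least $s$ for which $Z^s$ includes all its caches. The level-$i$ users at position $k+j$, for $0\le j<K$, have scale $\min(d_i+j,K)$. So exactly $n_{i,s}$ users of level $i$ have scale $s$.

The set $E_s$ has at most $\lceil u_{i,s}\rceil\le n_{i,s}$ files of level $i$. Choose requests so that, for every $s$, each file of $E_s$ is requested by a user of scale $s$. Let $X$ be the resulting broadcast, and put $h_s=H(X\mid Z^s,W_{A_s})$. Then $h_0\le R$. By Fano's inequality,
$$\begin{aligned}
h_{s-1}-h_s&\ge I\big(X;W_{E_s}\mid Z^s,W_{A_{s-1}}\big)\\
&\ge H\big(W_{E_s}\mid Z^s,W_{A_{s-1}}\big)-o(1)\\
&=|E_s|-H\big(Z^s\mid W_{A_{s-1}}\big)+H\big(Z^s\mid W_{A_s}\big)-o(1).
\end{aligned}$$
Summing and averaging gives
$$R\ge\sum_{i,s}u_{i,s}-\sum_s\big[g_s(a_{s-1})-g_s(a_s)\big]-o(1).$$

**Step 4: charging the memory.** By (4) and $1/c_s\le\lambda/s$, the last sum is at most
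$$\lambda\sum_{s=1}^K\frac{g_s(b_{s-1})-g_s(b_s)}s.$$
By (3), this telescopes to at most $\lambda g_1(0)\le\lambda M$. ∎

## 4. Proof of Theorem 1 and Corollary 2

### 4.1 Two families of achievable points

Fix a level, drop its index, and put $n=N/U$. Call $(\mu,r)$ *available* if $(N\mu,Ur)\in\mathcal C$. In particular, $(0,\min(K,n))$ is available.

**Lemma 7.**

(a) For each integer $t\ge1$, some available point has $\mu\le t/K$ and $r\le K/(t+1)$.

(b) For each integer $s\in[d,K]$, some available point has $\mu=1/s$ and $r\le(s-d)(s-d+1)/s$.

*Proof.* (a) If $td\le K$, take $m=K-td$ in (1). Otherwise take $(1/d,0)$.

(b) Put $t=\lfloor K/s\rfloor$ and $y=K(s-d)/s$. The integer $K-td$ is at least $y$, so both $m=\lfloor y\rfloor$ and $m=\lceil y\rceil$ are allowed in (1). Mix them so that $m$ has mean $y$. Then $\mu=1/s$, and $m^2$ has mean at most $y^2+y$. Since $t+1\ge K/s$,
$$r\le\frac yK\Big(1+\frac y{t+1}\Big)\le\frac{s-d}s\,(1+s-d).\qquad∎$$

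### 4.2 Comparison for one level

Fix $\lambda>0$. For $0\le j<K$ and $x\in[0,K]$, put
$$s_j=\min(d+j,K),\qquad w_j=\min\big(1,(x-j)^+\big),$$
so that $\sum_jw_j=x$. From now on, let $x$ be the largest number in $[0,K]$ with
$$\sum_jw_j\max(\lambda,s_j)\le\lambda n. \tag{5}$$
Do this at every level, obtaining numbers $x_i>0$. At each level take $u_s=U\sum_{j:s_j=s}w_j$. Proposition 6 gives
$$R^*(M)+\lambda M\ge\sum_iU_ix_i. \tag{6}$$

**Lemma 8.** Suppose either that $c=2$ and $n\ge K$, or that $c=32/15$. Then some available point satisfies
$$r+c\lambda n\mu\le cx. \tag{7}$$

*Proof.* If $cx\ge\min(K,n)$, take $\mu=0$. So assume $x<K/2$ and $x<n/c$. Then (5) is an equality.

Put $q=\lfloor x\rfloor$, $s=s_q$, $p=s-d$ and $E=\sum_jw_j(\lambda-s_j)^+$. Since $\sum_jw_j(s-s_j)=p(p+1)/2$, equality in (5) reads
$$\lambda n=sx-\frac{p(p+1)}2+E.$$
The point of Lemma 7(b) therefore satisfies
$$r+c\lambda n\mu\le cx+\frac{cE-(c/2-1)\,p(p+1)}s. \tag{8}$$

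*Case 1: $\lambda\le d$.* Here $E=0$, and (8) gives (7).

*Case 2: $\lambda>d$, $c=2$ and $n\ge K$.* We have $\max(\lambda,s_j)\le\lambda+j$ and $\sum_jjw_j\le x^2/2$. Hence
$$\lambda n\le\lambda x+\frac{x^2}2\le\lambda n\,\frac xK+\frac{x^2}2.$$
With $\theta=x/K<1/2$, this gives $2\lambda n\le K^2\theta^2/(1-\theta)$.

Choose $t\ge1$ with $\frac1{t+2}\le\theta\le\frac1{t+1}$. The point of Lemma 7(a) satisfies
$$r+2\lambda n\mu\le K\Big[\frac1{t+1}+\frac{t\theta^2}{1-\theta}\Big].$$
The bracket is convex in $\theta$ and equals $2\theta$ at both ends of the interval. It is therefore at most $2\theta$, which proves (7).

*Case 3: $\lambda>d$ and $c=32/15$.* Equality in (5) gives $\lambda n\le x\max(\lambda,s)$. As $n>2x$, we get $s>2\lambda>2d$. Thus $d<K/2$. Also $q<K/2$, so $s=d+q$ and $p=q$.

Put $b=\lambda-d+\frac12$, so that $0<b<q+1$. The value of a convex function at $j$ is at most its integral over $[j-\frac12,j+\frac12]$. Consequently
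$$E\le\frac{b^2}2,\qquad\sum_{j=0}^q(d+j-\lambda)^+\le\frac{(q+1-b)^2}2.$$
The $w_j$ are nonincreasing, so Chebyshev's sum inequality gives
$$\lambda(n-x)=\sum_{j=0}^qw_j(d+j-\lambda)^+\le\frac{x\,(q+1-b)^2}{2(q+1)}.$$
Since $\lambda\ge b+\frac12$ and $n-x>\frac{17}{15}x>\frac98x$, it follows that
$$\tfrac94\big(b+\tfrac12\big)(q+1)<(q+1-b)^2 .$$

If $b\ge q/4$, the left side is at least $(9q^2+27q+18)/16$ and the right side is at most $(9q^2+24q+16)/16$, a contradiction. So $b<q/4$, and $cE\le q^2/15$. Since $c/2-1=1/15$, inequality (8) gives (7). ∎

### 4.3 Conclusion

*Proof of Theorem 1.* Linear programming duality applied to (2) gives
$$\bar R(M)=\max_{\kappa\ge0}\Big\{\sum_i\min_{(M_i,R_i)\in\mathcal C_i}(R_i+\kappa M_i)-\kappa M\Big\}.$$
At $\kappa=0$ the expression is zero. For $\kappa=c\lambda>0$, Lemma 8 and (6) bound it by
$$c\Big(\sum_iU_ix_i-\lambda M\Big)\le cR^*(M).$$
Section 2 supplies the inequality $R^*\le\bar R$. ∎

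*Proof of Corollary 2.* Put $\lambda=d_iU_i/N_i$. For each $j$ we have $\lambda\le d_jU_j/N_j\le d_j$. Proposition 6 therefore applies with $u_{j,d_j}=\lambda N_j/d_j$ and all other $u_{j,s}=0$. It gives $R^*(M)\ge\lambda(M_0-M)$.

For achievability, use $m=0$ at every level other than $i$. At level $i$, interpolate between $m=0$ and $(m,t)=(1,1)$. The latter point saves memory $N_i/(Kd_i)$ and has rate $U_i/K$. ∎

## 5. Below two: proof of Theorem 3

In this section all $d_i=1$. We apply submodularity repeatedly, choosing requests so that each merger decodes new files. This idea appears in the tree-based bounds of Ghasemi and Ramamoorthy [11]. Here a random walk determines the order of the mergers.

Start the walk at $(k,\tau)=(1,1)$. Each step moves to one of
$$(k-1,\tau),\qquad(k,\tau+1),\qquad(k+1,\tau+1),$$
each with probability $1/3$. Let $S$ be the value of $\tau$ when $k$ first reaches zero. It is finite almost surely.

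### 5.1 The random-walk bound

**Proposition 9.** Let $\alpha,Y$ be positive integers with $K\ge2Y$, and put $N_\Sigma=\sum_iN_i$. There is a constant $C_Y$, depending only on $Y$, such that
$$M+\alpha R^*(M)\ge\sum_i\mathbb E\min\big(N_i,\ \alpha U_i\min(S,Y)\big)-\frac{C_YN_\Sigma}{\sqrt K}.$$

*Proof.* Fix a scheme of rate $R$, and again measure entropy in units of $F$ bits. Write $\gtrsim$ for an inequality that holds up to an error $O_Y(N_\Sigma/\sqrt K)+o(1)$, where $o(1)$ refers to $F\to\infty$.

**Batches.** A *batch* is a sequence of $\alpha$ request lists for the users at one cache. Form batches $1,\dots,Y$ by running cyclically through the files of each level. The set $B_\tau$ of files in the first $\tau$ batches then has size $\sum_i\min(N_i,\alpha U_i\tau)$.

For $\delta\in\{1,\dots,Y\}^K$, let $X(\delta)$ be the $\alpha$ broadcasts sent when the users at each cache $v$ request the lists of batch $\delta_v$. Its entropy is at most $\alpha R$. From $Z_v$ and $X(\delta)$ one can decode every file in batch $\delta_v$.

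**Random experiments.** Let $\Delta$ be a $p\times q$ matrix with entries in $\{1,\dots,Y\}$, where $0\le p,q\le Y$. Choose distinct caches $v_1,\dots,v_p$ uniformly at random. Choose vectors $\delta^1,\dots,\delta^q$ with $\delta^b_{v_a}=\Delta_{ab}$ and all other entries independent and uniform. Averaging over these choices, define
$$h(\Delta,\tau)=\mathbb E\,H\big(Z_{v_1},\dots,Z_{v_p},X(\delta^1),\dots,X(\delta^q),W_{B_\tau}\big).$$
Each entropy here lies between $|B_\tau|$ and $N_\Sigma$.

Forgetting one vector gives exactly the experiment for the matrix with that column deleted.

Forgetting one chosen cache leaves a prescribed row at a uniformly random one of the $n=K-p+1$ other caches. Compare this with the experiment for the matrix with that row deleted. The likelihood ratio is $Y^q/n$ times the number of these caches that carry the prescribed row. Under the latter experiment, it has mean one and variance at most $Y^q/n$. The total variation distance is thus $O_Y(K^{-1/2})$.

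Consequently, we may compute $h$ for a submatrix inside the experiment for the full matrix, at the cost of an error allowed by $\gtrsim$.

**A recursion.** Let $\Gamma(k,\tau)$ be the minimum of $h(\Delta,\tau)$ over $k\times k$ matrices. Suppose $1\le k\le\tau<Y$, and let $\Delta$ attain this minimum. Let $\Delta^{r+}$ and $\Delta^{r-}$ be obtained by duplicating and deleting its last row, respectively. Define $\Delta^{c+}$ and $\Delta^{c-}$ likewise for the last column. Submodularity in the experiments for $\Delta^{r+}$ and $\Delta^{c+}$ gives
$$2h(\Delta,\tau)\gtrsim h(\Delta^{r+},\tau)+h(\Delta^{r-},\tau),$$
$$2h(\Delta,\tau)\gtrsim h(\Delta^{c+},\tau)+h(\Delta^{c-},\tau).$$

Form the $(k+1)\times(k+1)$ matrix that extends both $\Delta^{r+}$ and $\Delta^{c+}$ and has last entry $\tau+1$. In its experiment, batch $\tau+1$ can be decoded. Submodularity and Fano's inequality give
$$h(\Delta^{r+},\tau)+h(\Delta^{c+},\tau)\gtrsim\Gamma(k+1,\tau+1)+h(\Delta,\tau).$$

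Next replace the last entry of $\Delta$ by $\tau+1$. This changes neither $\Delta^{r-}$ nor $\Delta^{c-}$. In the experiment for the modified matrix, the same argument gives
$$h(\Delta^{r-},\tau)+h(\Delta^{c-},\tau)\gtrsim\Gamma(k,\tau+1)+\Gamma(k-1,\tau).$$

Adding the four inequalities yields
$$3\Gamma(k,\tau)\gtrsim\Gamma(k-1,\tau)+\Gamma(k,\tau+1)+\Gamma(k+1,\tau+1).$$

Iterate along the walk until $k=0$ or $\tau=Y$. The condition $k\le\tau$ is preserved. There are at most $2Y$ steps, because $2\tau-k$ increases at each step. Hence
$$\Gamma(1,1)\gtrsim\mathbb E\,|B_{\min(S,Y)}|.$$
Finally, the $1\times1$ matrix with entry $1$ gives $M+\alpha R\gtrsim\Gamma(1,1)$. Let $F\to\infty$. ∎

### 5.2 Evaluating the walk

Put $\psi(\Lambda)=\mathbb E\min(\Lambda,S)$. This function is linear between consecutive integers.

**Lemma 10.** For every $\Lambda>0$,
$$\min_{0<\mu\le1}\Big(\frac1\mu-1+\frac\pi2\Lambda\mu\Big)\le\frac\pi2\,\psi(\Lambda).$$

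*Proof.* For $\Lambda\le1$ we have $\psi(\Lambda)=\Lambda$, and $\mu=1$ works. For $\Lambda\ge1$ the minimum is $\sqrt{2\pi\Lambda}-1$. With $\gamma=\sqrt{8/\pi}$, we must therefore show
$$\psi(\Lambda)\ge\gamma\sqrt\Lambda-\frac2\pi\qquad(\Lambda\ge1). \tag{9}$$

Let $\Phi(z)=\mathbb E z^S$. Conditioning on the first step gives $3\Phi=z+z\Phi+\Phi^2$. Since $\Phi(0)=0$,
$$\Phi(z)=\tfrac12\Big(3-z-\sqrt{(1-z)(9-z)}\Big).$$
Thus
$$\sum_{n\ge1}\psi(n)z^{n-1}=\frac{1-\Phi(z)}{(1-z)^2}=\frac{\sqrt{9-z}}{2(1-z)^{3/2}}-\frac1{2(1-z)}.$$
In particular, $\psi(1)=1$ and $\psi(2)=5/3$.

The coefficient of $z^{n-1}$ in $(1-z)^{-3/2}$ is $a_n=2n\binom{2n}n4^{-n}$. We have $a_{n+1}/a_n=(2n+1)/(2n)$, so $a_n$ increases and $a_n^2/(4n-1)$ decreases. By Stirling's formula, the latter tends to $1/\pi$.

All nonconstant coefficients of $\sqrt{9-z}$ are negative, and the sum of all its coefficients is $\sqrt8$. It follows that
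$$\psi(n)\ge\sqrt2\,a_n-\tfrac12\ge\gamma\sqrt{n-\tfrac14}-\tfrac12 .$$
For $n\ge3$,
$$\gamma\Big(\sqrt n-\sqrt{n-\tfrac14}\Big)\le\gamma\Big(\sqrt3-\sqrt{11/4}\Big)<0.118.$$
Hence $\psi(n)\ge\gamma\sqrt n-0.618$ for $n\ge3$. The value $\psi(2)=5/3$ satisfies this bound too.

On $[n,n+1]$ with $n\ge2$, the function $\gamma\sqrt\Lambda$ exceeds its chord by at most $\gamma/(32\cdot2^{3/2})<0.018$. Since $0.636<2/\pi$, inequality (9) holds for $\Lambda\ge2$.

On $[1,2]$ we have $\psi(\Lambda)=(1+2\Lambda)/3$. Also $\gamma\sqrt\Lambda-2\Lambda/3\le3\gamma^2/8=3/\pi$. Here (9) follows from $1/\pi<1/3$. ∎

### 5.3 Conclusion

*Proof of Theorem 3.* For $d=1$ and $m=K-t$, the point (1) is $(t/K,(K-t)/(t+1))$. Letting $t/K$ approach each optimal $\mu_i$, subject to the memory constraint, gives $\limsup\bar R(M)\le\rho$.

The convex program defining $\rho$ is strictly feasible, and $\rho>0$. By Lagrange duality, there is $\lambda>0$ such that, with $\Lambda_i=\lambda\nu_i/U_i$,
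$$\rho=\sum_iU_i\min_{0<\mu\le1}\Big(\frac1\mu-1+\frac\pi2\Lambda_i\mu\Big)-\frac\pi2\lambda\beta .$$

Fix an integer $Y\ge\max_i\Lambda_i$. Apply Proposition 9 with $\alpha=\lceil N/\lambda\rceil$ and divide by $\alpha$. The error term tends to zero, so
$$\liminf R^*(M)\ge\sum_iU_i\psi(\Lambda_i)-\lambda\beta .$$
By Lemma 10, the right side is at least $2\rho/\pi$. ∎

## 6. Scope

We do not claim that the constants are optimal. Theorem 3 is asymptotic and covers single access only. In the basic model with fewer files than users, the factor $2.00884$ of [4] remains better than our unconditional $32/15$. Our scheme may need exponentially many packets per file. We do not treat the separate single-user setup of [1].

## References

[1] J. Hachem, N. Karamchandani, S. Diggavi, "Coded caching for multi-level popularity and access," arXiv:1404.6563; *IEEE Trans. Inf. Theory*, 2017.

[2] J. Hachem, N. Karamchandani, S. Diggavi, "Effect of number of users in multi-level coded caching," arXiv:1504.05931.

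[3] M. A. Maddah-Ali, U. Niesen, "Fundamental limits of caching," *IEEE Trans. Inf. Theory*, 2014.

[4] Q. Yu, M. A. Maddah-Ali, A. S. Avestimehr, "Characterizing the rate-memory tradeoff in cache networks within a factor of 2," arXiv:1702.04563; *IEEE Trans. Inf. Theory*, 2019.

[5] K. Wan, H. Wei, M. Cheng, G. Caire, "The exact optimal delivery scheme for the cyclically $L$-separated placement in multi-access coded caching," arXiv:2611.21006, 2026.

[6] B. Serbetci, E. Parrinello, P. Elia, "Multi-access coded caching: gains beyond cache-redundancy," *IEEE Information Theory Workshop*, 2019.

[7] Vijith Kumar K. P., B. K. Rai, T. Jacob, "The optimal rate memory tradeoff in multi-access coded caching: large cache size," *IEEE Information Theory Workshop*, 2023.

[8] F. Knop, S. Sahi, "Difference equations and symmetric polynomials defined by their zeros," *Int. Math. Res. Notices*, 1996.

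[9] C.-Y. Wang, S. Saeedi Bidokhti, M. Wigger, "Improved converses and gap results for coded caching," *IEEE Trans. Inf. Theory*, 2018.

[10] J. Jiang, N. Marukala, T. Liu, "Symmetrical multilevel diversity coding and subset entropy inequalities," *IEEE Trans. Inf. Theory*, 2014.

[11] H. Ghasemi, A. Ramamoorthy, "Improved lower bounds for coded caching," *IEEE Trans. Inf. Theory*, 2017.
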